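# Superlattice switching without heating in a driven-dissipative BEC in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate in a lossy cavity with a modulated pump can alternate between two superlattice configurations. I prove that this switching can last forever at the mean-field level, with contact interactions and all atomic modes retained. For a condensate between hard walls in a fast cavity, and for generic interaction strength and subcritical pump, the equations have an exactly period-doubled solution above an explicit threshold. It attracts nearby smooth solutions and survives small changes of the parameters. The mechanism is that the walls make the cavity cooling rate of highly excited modes fall off only as a power law.

*Introduction* – A transversely pumped condensate in an optical cavity orders on the even or the odd sites of an emergent lattice [1]. Modulating the pump produces a dynamical normal phase (D-NP), first found in the Dicke model [2]. Molignini, Papariello, Lode and Chitra simulated a trapped, interacting condensate and showed that in the D-NP the atoms switch between the two lattices [3]. In their simulations the switching was aperiodic, the Dicke mapping broke down, and the gas eventually thermalized.

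Period-doubled switching has since been interpreted as a dissipative time crystal [4] and observed in a recoil-resolved cavity [5]. Its analytic theory rests on the Dicke model and other few-mode models [6–9]. With a trap and collisions, Tuquero *et al.* simulated 200 drive cycles. They found persistent switching when these perturbations are weak and metastable switching when they are strong [10]. They also noted the lack of evidence for a stable phase in the bad-cavity regime of Ref. [3]. Neither finite simulations nor truncations can settle whether one lossy mode protects infinitely many interacting atomic modes for all times.

In this Letter I show that it can, in the bad-cavity regime and without assuming weak interactions or a weak pump. To my knowledge this is the first proof of either existence or stability of the switching state in an untruncated condensate model. Recent theorems on periodic solutions of weakly damped systems [11,12] concern additive forcing of a stable equilibrium. Here the drive is parametric, and the orbit exists even where the equilibrium is unstable.

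*Model* – The atoms move on $0\le x\le\pi$ between hard walls, in a smooth potential $V$. In units where the kinetic energy is $-\partial_x^2$, the normalized wave function and the cavity amplitude obey

$$
i\dot\psi=\big[-\partial_x^2+V+g|\psi|^2+\eta(t)(a+\bar a)X\big]\psi,\qquad 
i\dot a=(\Delta-i\kappa)a+\eta(t)\Theta . \tag{1}
$$

Here $X=\cos(kx+\vartheta)$, $g\ge0$ and $\Delta,\kappa>0$. The order parameter $\Theta=\int X|\psi|^2$ measures the even-odd imbalance. The pump is $\eta=\eta_0p(t)$ with $p=1+\alpha\cos2\Omega t$, and its period is $T=\pi/\Omega$. Equations (1) differ from the mean-field model of Ref. [3] in two respects. Walls are present, and the dispersive term proportional to $X^2|a|^2$ is kept only as a constant contribution to $\Delta$.

In terms of $q=-(\Delta^2+\kappa^2)\,\mathrm{Re}\,a/(\Delta\eta_0)$, the light potential is $-\lambda pqX$ and

$$
\mu\gamma^2\ddot q+\gamma\dot q+q=p\,\Theta,\qquad 
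\gamma=\frac{2\kappa}{\Delta^2+\kappa^2},\qquad 
\lambda=\frac{2\Delta\eta_0^2}{\Delta^2+\kappa^2}, \tag{2}
$$

with $\mu=(1+\Delta^2/\kappa^2)/4$. The fast-cavity regime is that of small $\gamma$ at fixed $\lambda$ and $\mu$. The cavity is never eliminated from the dynamics.

Let $\phi$ be the positive minimizer of $E=\int(|\psi'|^2+V|\psi|^2+\tfrac g2|\psi|^4)$. I choose $\vartheta$ so that $\int X\phi^2=0$, which is always possible. The normal phase (NP) $\psi\propto\phi$, $q=0$ is then an exact solution. The global phase is removed by writing

$$
\psi=e^{-i\theta}\big(\sqrt{1-\|u\|^2}\,\phi+u\big),\qquad u\perp\phi .
$$

Put $\mathbf u=(u,\bar u)$, $z=(\mathbf u,q)$, $\sigma=\mathrm{diag}(1,-1)$ and $\nabla=(\partial_{\bar u},\partial_u)$. Expand the adiabatic energy $\mathcal E=E-\lambda\Theta^2/2$ as

$$
\nabla\mathcal E=L\mathbf u+\tfrac12B_3[\mathbf u,\mathbf u]+\tfrac16B_4[\mathbf u,\mathbf u,\mathbf u]+\dots
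$$

The operator $L$ is positive below the superradiant threshold $\lambda_c$. The polaritons solve $L\xi_n=\omega_n\sigma\xi_n$ for $n=\pm1,\pm2,\dots$, with $\omega_{-n}=-\omega_n$ and $(\xi_n,\sigma\xi_n)=\mathrm{sgn}\,n=\mathrm{sgn}\,\omega_n$. They can be chosen real, with $\xi_{-n}$ obtained from $\xi_n$ by exchanging its two components. Their couplings to the light are $M_n=(\nabla\Theta(0),\xi_n)$.

The drive addresses one polariton $m>0$. Its Kerr coefficient is the real number

$$
\beta=\big(\xi_m,\ \tfrac12B_4[\xi_m,\xi_m,\xi_{-m}]+B_3[\xi_m,v_0]+B_3[\xi_{-m},v_2]\big), \tag{3}
$$

where $v_0=-L^{-1}B_3[\xi_m,\xi_{-m}]$ and $v_2=\frac12(2\omega_m\sigma-L)^{-1}B_3[\xi_m,\xi_m]$. I assume the following.

- **(A1)** All $M_n\neq0$, and $|X'\phi'|$ takes different values at the two walls.
- **(A2)** For $j=0,1,2,3$, the relation $\omega_n-\omega_{n'}=j\omega_m$ holds only if $j=0$ and $n=n'$, or $j=2$ and $n=m=-n'$.
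- **(A3)** $\beta\ne0$.

These conditions are generic. Take the off-center harmonic trap $V=s(x-x_0)^2$ with $x_0\ne\pi/2$. They hold for every $m$ once $s$, $k$, $g$ and $\lambda\in(0,\lambda_c)$ are chosen in turn outside countable sets (Supplemental Material, Sec. VI).

*Results* – Write $\alpha=\gamma\hat\alpha$ with $\hat\alpha\ge0$, and $\Omega=\omega_m+\gamma\hat\delta$. A formal expansion gives the amplitude equation

$$
\frac i\gamma\,\dot c=\big(\beta|c|^2-\hat\delta-i\Gamma\big)c-\Lambda\bar c,\qquad 
\Gamma=\lambda M_m^2\omega_m,\qquad \Lambda=\lambda M_m^2\hat\alpha. \tag{4}
$$

Such an equation does not by itself control late times. The main result is that each of its stable fixed points gives a true attractor of Eqs. (1). Below, $H^r(I)$ is the space of functions with $r$ square-integrable time derivatives on $I$, with the atomic part measured in $H^2(0,\pi)$.

**Theorem.** *Let $0<\lambda<\lambda_c$ and assume (A1)–(A3). Let $c$ be a fixed point of Eq. (4) whose two linearized eigenvalues have negative real part, and put $r=65$. There are $\gamma_0,\rho_0,C>0$ such that the following holds for $0<\gamma<\gamma_0$.*

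*(i) Equations (1) have a solution with $z_*(t+2T)=z_*(t)$ exactly, and*

$$
\Theta_*(t)=2\sqrt\gamma\,M_m\,\mathrm{Re}\big(c\,e^{-i\Omega t}\big)+O(\gamma). \tag{5}
$$

*(ii) Let $z$ be a solution with $d_0=\|z-z_*\|_{H^{r+9}(t_0,t_0+1)}\le\rho_0\gamma^2$ for some $t_0$. Then $z$ exists for all later times, and*

$$
\|z-z_*\|_{H^r(t_0+1,\infty)}\le C d_0/\gamma .
$$

*In particular, $z(t)-z_*(t)\to0$ as $t\to\infty$.*

*(iii) Both statements persist if $V$, $g$, $X$ and the $T$-periodic waveform $p$ receive arbitrary smooth perturbations of size $O(\gamma^3)$.*

The value of $r$ is not optimized. Statement (ii) applies, for example, after any sufficiently weak smooth disturbance of the pump or trap of finite duration.

The phase diagram follows from Eq. (4). Nonzero fixed points obey $(\beta|c|^2-\hat\delta)^2+\Gamma^2=\Lambda^2$. The linearization has trace $-2\Gamma$ and determinant $4\beta|c|^2(\beta|c|^2-\hat\delta)$. With $\delta=\Omega-\omega_m$, the stable branch is therefore

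$$
\gamma|c|^2=\frac{\lambda M_m^2\sqrt{\alpha^2-\alpha_c^2}+\delta\,\mathrm{sgn}\,\beta}{|\beta|},\qquad 
\alpha_c=\frac{2\kappa\,\omega_m}{\Delta^2+\kappa^2}. \tag{6}
$$

It exists when $\alpha>\alpha_c$ and the right-hand side is positive. On this branch $\Theta_*(t+T)=-\Theta_*(t)+O(\gamma)$, so the density grating and the light potential exchange even and odd sites in every drive period. The shifted orbit $z_*(t+T)$ is a second, distinct attractor. The energy of every solution in (ii) approaches a periodic function, so the heating rate at late times is exactly zero.

The point $c=0$ is stable outside the Arnold lobe $\hat\delta^2<\Lambda^2-\Gamma^2$, and there the theorem proves that the NP does not heat either. The amplitude (6) vanishes continuously on one flank of the lobe. Beyond the other flank, the NP and the D-NP coexist as attractors. The threshold $\alpha_c$ agrees with the one that Jäger *et al.* derived for the Dicke model, where they also saw this asymmetry numerically [6]. The theorem shows that both features survive in the full interacting field equation.

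The physical reason for the absence of heating is as follows. Mode $n$ has a frequency of order $n^2$, so exciting it takes of order $n^2/\Omega$ drive quanta. The amplitude for this decays faster than any power of $n$. The walls make the coupling to the light decay only as $n^{-3}$, a fact familiar from quantum control [13]. After filtering by the cavity, the cooling rate is still bounded below by a constant times $\gamma n^{-12}$. Cooling therefore wins at high energy, even at exact multiphoton resonances.

The proof turns this comparison into a nonlinear estimate, using a balance law of Manley-Rowe type [14] in each frequency window. Nonlinear terms are treated by paralinearization [15], which Delort used to construct periodic solutions of Hamiltonian Schrödinger equations [16].

*Conclusions* – Superlattice switching can be a permanent state of an interacting multimode condensate. It requires neither the Dicke truncation, nor recoil resolution, nor weak collisions.

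The result has definite limits. It is a mean-field statement in one dimension, it uses hard walls, and it omits the dynamical part of the dispersive shift. The amplitude is of order $\sqrt\gamma$, the basin is local, and I have no numerical bound on $\gamma_0$. It therefore does not contradict the heating seen in purely harmonic traps [3,10]. Switching driven from the superradiant side and quantum fluctuations are not treated. The mechanism suggests comparing lifetimes in box and harmonic traps.

## Supplemental Material

### I. Reduced equations and an approximate orbit

Let $e_l,E_l$ be the Dirichlet eigenfunctions and eigenvalues of $H_\phi=-\partial_x^2+V+g\phi^2$, with $e_1=\phi$. The operator $A=H_\phi-E_1$ is positive on $\mathcal H=\phi^\perp\oplus\phi^\perp$. Its domain $\mathcal X$ carries the $H^2$ norm, and $\mathcal Z=\mathcal X\oplus\mathbb C$. I write $|\cdot|$ for the norm of $\mathcal H\oplus\mathbb C$. A vector is called real if it has the form $(u,\bar u,q)$ with $q\in\mathbb R$.

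In the coordinate $u$,

$$
E=E(\phi)+\langle u,Au\rangle+\tfrac g2\int(|\psi|^2-\phi^2)^2,
$$

and $i\int\bar\psi\dot\psi=i\int\bar u\dot u$ up to a total derivative. With $D=i\partial_t$, Eqs. (1) and (2) become

$$
\mathcal M(D)z=\nabla\mathcal U(t,z),\qquad 
\mathcal U=E-\lambda pq\Theta+\tfrac\lambda2q^2,\qquad 
\mathcal M(\omega)=\sigma\omega\oplus\lambda(i\gamma\omega+\mu\gamma^2\omega^2). \tag{S1}
$$

Here $\nabla$ includes $\partial_q$. Since $H^2\cap H_0^1$ is an algebra, $\nabla\mathcal U-A\mathbf u$ is an analytic map from a ball of $\mathcal Z$ to $\mathcal Z$. The Cauchy problem is thus locally well posed. The Hessian is Hermitian:

$$
\mathcal U''=\begin{pmatrix}A+Y&-\lambda y\\-\lambda y^\dagger&\lambda\end{pmatrix},\qquad y=p\nabla\Theta. \tag{S2}
$$

The operator $Y$ consists of multiplications and finite-rank terms, and is bounded on both $\mathcal H$ and $\mathcal X$. The cavity response

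$$
G(\omega)=(1-i\gamma\omega-\mu\gamma^2\omega^2)^{-1}
$$

is bounded on the closed upper half-plane, uniformly in $\gamma$.

The standard Sturm-Liouville asymptotics [17] are $E_l=l^2+O(1)$, $e_l'(0)=\sqrt{2/\pi}\,l+O(1)$ and $e_l'(\pi)=(-1)^l\sqrt{2/\pi}\,l+O(1)$. For $v\in H^4\cap H^1_0$, two applications of Green's formula give

$$
\langle e_l,v\rangle=-\sqrt{2/\pi}\;l^{-3}\big[v''(0)-(-1)^lv''(\pi)\big]+O\big(l^{-4}\|v\|_{H^4}\big).
$$

For $v=X\phi$ one has $v''=2X'\phi'$ at the walls. By (A1), the components of $y^0=\nabla\Theta(0)$ in the basis $e_l$ satisfy

$$
|y^0_l|\le Cl^{-3}\quad\text{for all }l,\qquad |y_l^0|\ge l^{-3}/C\quad\text{for large }l. \tag{S3}
$$

The vector $y-y^0$ vanishes at the walls, and its $H^4$ norm is at most $C(\|A\mathbf u\|_{\mathcal X}+|p-1|)$. Hence

$$
|y_l-y_l^0|\le C\big(\|A\mathbf u\|_{\mathcal X}+|p-1|\big)\,l^{-3}. \tag{S4}
$$

Let $\mathcal L$ be the Hessian (S2) at $z=0$, $p=1$. Put $\Sigma=\sigma\oplus0$ and $\mathcal Q_0(\omega)=\Sigma\omega-\mathcal L$. Eliminating $q$ shows that $\mathcal Q_0^{-1}$ is meromorphic, with poles only at the $\omega_n$. The residues are $\mathrm{sgn}(n)\,\Xi_n\Xi_n^\dagger$, where $\Xi_n=(\xi_n,M_n)$.

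Equation (3) keeps its value if $L,\sigma,\xi_n$ are replaced by $\mathcal L,\Sigma,\Xi_n$, and $B_3,B_4$ by the derivatives of $\mathcal U$ at $p=1$. Indeed, at $\gamma=\alpha=0$ one has $q=\Theta$, and both expressions are the solvability condition of the same third-order expansion. I use this second form below.

Put $\epsilon=\sqrt\gamma$ and seek

$$
z_0=\sum_{j=1}^4\epsilon^jz_j,\qquad z_1=c\,\Xi_me^{-i\Omega t}+\bar c\,\Xi_{-m}e^{i\Omega t}.
$$

The term $z_j$ contains harmonics $e^{-ih\Omega t}$ with $|h|\le j$ and $h\equiv j\pmod 2$. Each is found by inverting $\mathcal Q_0(h\omega_m)$. This is possible for $h=0$ because $L>0$, and for $|h|=2,3,4$ by (A2). In particular,

$$
z_2=|c|^2v_0+(c^2v_2e^{-2i\Omega t}+\text{c.c.}).
$$

The only solvability condition occurs at $j=3$, $h=\pm1$. The modulation contributes $\alpha\cos(2\Omega t)B_d$ to the Hessian, where $B_d$ is the Hessian of $-\lambda q\Theta$ at zero. Since $(\Xi_m,B_d\Xi_{-m})=-2\lambda M_m^2$, projecting on $\Xi_m$ gives

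$$
(\hat\delta+i\Gamma)c=\beta|c|^2c-\Lambda\bar c .
$$

This holds because $c$ is a fixed point of Eq. (4). Thus $z_0$ is a real trigonometric polynomial that solves (S1) up to $O(\epsilon^5)$ in $\mathcal Z$, with all time derivatives. The equations for the $z_j$ also show that $A\mathbf u_j\in\mathcal X$.

### II. The central estimate

Time ranges over $I=\mathbb R$ or $I=\mathbb R/2T\mathbb Z$. Let $\|\cdot\|$ be the norm of $L^2(I;\mathcal H\oplus\mathbb C)$, and $\|\cdot\|_r$ that of $H^r(I;\mathcal Z)$. Let $\Pi_K$ keep $q$ and the modes $e_l$ with $l\le K$. This cutoff is removed in Sec. V.

For $r\ge65$, call a real $2T$-periodic function $z_b$ *admissible* if

$$
\|z_b-z_0\|_{C^{8r+64}(\mathcal Z)}+\|A(\mathbf u_b-\mathbf u_0)\|_{C^0(\mathcal X)}\le\epsilon^{5/2}.
$$

Define $\mathcal R$ by

$$
\nabla\mathcal U(t,z_b+\epsilon^2\zeta)-\nabla\mathcal U(t,z_b)=\epsilon^2\big[\mathcal L\zeta+\epsilon W_1\zeta+\epsilon^2\mathcal R(t,\zeta)\big],\qquad W_1=B_3[z_1,\cdot].
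$$

By Taylor's formula, $\mathcal R(t,0)=0$. On bounded sets of $\mathcal Z$, the $\zeta$-derivatives of $\mathcal R$ and their first $8r+64$ time derivatives are bounded uniformly in $\epsilon$. Moreover,

$$
\mathcal R=W_2\zeta+O\big(\epsilon^{1/2}\|\zeta\|_{\mathcal Z}+\|\zeta\|_{\mathcal Z}^2\big),\qquad 
W_2=B_3[z_2,\cdot]+\tfrac12B_4[z_1,z_1,\cdot]+\hat\alpha\cos(2\Omega t)B_d .
$$

Introduce an auxiliary damping $\nu\in[0,\nu_0]$, with $\nu_0$ fixed, and put $\mathcal Q(\omega)=\mathcal M(\omega)+i\nu\Sigma-\mathcal L$. The equation to be studied, for $\zeta=(\mathbf w,q)=\Pi_K\zeta$, is

$$
\Pi_K\big\{[\mathcal Q(D)-\epsilon W_1]\zeta-\epsilon^2\mathcal R(t,\zeta)\big\}=\epsilon^2f. \tag{S5}
$$

For $\nu=0$, it says that adding $\epsilon^2\zeta$ to $z_b$ changes the residual of the truncated Eq. (S1) by $\epsilon^4f$.

**Proposition.** *Fix $r\ge65$ and $\nu_0$. There are $\epsilon_0,\rho,C>0$ such that, for $\epsilon\le\epsilon_0$, $K\ge K(\epsilon)$, $\nu\in[0,\nu_0]$ and admissible $z_b$, every real solution of (S5) with $\|\zeta\|_r\le\rho$ and $\|f\|_{r+8}\le1$ satisfies*

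$$
\|\zeta\|_r\le C\|f\|_{r+8}. \tag{S6}
$$

The next two sections prove this. No constant in them depends on $\epsilon$, $K$ or $\nu$.

### III. Low frequencies

Fix any $\omega_*$, and let $\zeta^{\rm lo}$ be the part of $\zeta$ with frequencies $|\omega|\le\omega_*$. I show that

$$
\|\zeta^{\rm lo}\|_r\le C(\omega_*)\big[\|f\|_0+(\epsilon^{1/2}+\rho)\|\zeta\|_0\big]. \tag{S7}
$$

Write (S5) as $[\mathcal Q-\epsilon W_1-\epsilon^2W_2]\zeta=\epsilon^2\tilde f$. The cutoff contributes at most $CK^{-2}\epsilon^{-2}\|\zeta\|_0$ to $\|\tilde f\|$. For large $K$, therefore,

$$
\|\tilde f\|\le C\big[\|f\|_0+(\epsilon^{1/2}+\rho)\|\zeta\|_0\big].
$$

With $W_j=\sum_hW_{j,h}e^{-ih\Omega t}$ and $W_{j,-h}=W_{j,h}^\dagger$, the Fourier-transformed equation is

$$
\mathcal Q(\omega)\zeta(\omega)=\epsilon\sum_{h=\pm1}W_{1,h}\zeta(\omega-h\Omega)+\epsilon^2\sum_{h=0,\pm2}W_{2,h}\zeta(\omega-h\Omega)+\epsilon^2\tilde f(\omega). \tag{S8}
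$$

Define

$$
N(\omega)=\sum_{|h|\le6}\big(|\tilde f(\omega+h\Omega)|+\epsilon|\zeta(\omega+h\Omega)|\big).
$$

I claim that $|\zeta(\omega)|\le CN(\omega)$ for $|\omega|\le\omega_*$. In this range $\mathcal Q(\omega)=\mathcal Q_0(\omega+i\nu)+O(\epsilon^2)$, and only finitely many poles matter. Choose a small $d>0$, and then $\epsilon\ll d$.

*Away from resonance.* If $\omega+i\nu$ is at distance at least $d$ from all $\omega_n$, invert $\mathcal Q$ in (S8). The claim follows.

*Near $\omega_n$ with $n\ne\pm m$.* Here $\zeta(\omega)=b\,\Xi_n+O(N)$, with $b=\mathrm{sgn}(n)(\Xi_n,\Sigma\zeta(\omega))$. By (A2), the frequencies $\omega\pm\Omega$ and $\omega\pm2\Omega$ stay at a distance from the poles that is independent of $d$. Thus $\zeta(\omega\pm2\Omega)=O(N)$ and, for $h=\pm1$,

$$
\zeta(\omega+h\Omega)=\epsilon\big[\mathcal Q_0(\omega_n+h\omega_m)^{-1}W_{1,h}\Xi_n\,b+O(d|b|+N)\big].
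$$

Insert this in (S8) and project on $\Xi_n$:

$$
\big[\mathrm{sgn}(n)(\omega+i\nu-\omega_n)/\gamma+i\lambda\omega_nM_n^2-s_n\big]b=O(d|b|+N),
$$

where

$$
s_n=\Big(\Xi_n,\Big[W_{2,0}+\sum_{h=\pm1}W_{1,h}^\dagger\mathcal Q_0(\omega_n+h\omega_m)^{-1}W_{1,h}\Big]\Xi_n\Big).
$$

The shift $s_n$ is real. The imaginary part of the bracket multiplying $b$ therefore has modulus at least $\lambda|\omega_n|M_n^2>0$. For small $d$ this gives $|b|\le CN$.

*Near $\pm\omega_m$.* The same calculation couples the amplitudes $b_\pm$ at the frequencies $\pm\Omega+\varpi$. Inserting $z_1$, $z_2$ and Eq. (3) gives $s_{\pm m}=2\beta|c|^2$ and the cross term

$$
\big(\Xi_m,[W_{2,2}+W_{1,1}\mathcal Q_0(0)^{-1}W_{1,1}]\Xi_{-m}\big)=\beta c^2-\Lambda .
$$

Hence $\mathbf b=(b_+,b_-)$ obeys $[(\varpi+i\nu)/\gamma-\mathcal K]\mathbf b=O(d|\mathbf b|+N)$, with

$$
\mathcal K=\begin{pmatrix}2\beta|c|^2-\hat\delta-i\Gamma&\beta c^2-\Lambda\\ \Lambda-\beta\bar c^2&\hat\delta-2\beta|c|^2-i\Gamma\end{pmatrix}.
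$$

This is the linearization of Eq. (4). By hypothesis its spectrum lies in the open lower half-plane, so its resolvent is bounded on the closed upper half-plane. Again $|\mathbf b|\le CN$ for small $d$.

Plancherel's theorem now bounds $\|\zeta^{\rm lo}\|$ by the right side of (S7). Solving (S5) for $A\mathbf w$ upgrades the spatial norm to $\mathcal Z$. Time derivatives cost only powers of $\omega_*$, which proves (S7).

### IV. High frequencies

Let $P_n$ project on the frequency window $I_n=[(n-\frac12)^2,(n+\frac12)^2)$. Throughout this section $n$ is large, and constants do not depend on $n$.

*Step 1: paralinearization.* Let $S_\ell=\varphi(D/\ell)$, where $\varphi$ is smooth, real and even, equals 1 on $[-\frac12,\frac12]$, and is supported in $[-1,1]$. Put

$$
v=S_{\sqrt n}\,\zeta,\qquad \zeta'=\zeta-v,\qquad J=\partial_\zeta\mathcal R(t,v),\qquad \bar J=S_{n^{3/4}}J .
$$

Then (S5) reads $[\mathcal Q-\mathcal V]\zeta=F$ on the range of $\Pi_K$, with $\mathcal V=\epsilon W_1+\epsilon^2\bar J$ and

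$$
\epsilon^{-2}F=f+\mathcal R(t,v)-\bar Jv+(J-\bar J)\zeta'+R_2 .
$$

Here $R_2=\int_0^1(1-\tau)\,\partial_\zeta^2\mathcal R(t,v+\tau\zeta')[\zeta',\zeta']\,d\tau$, and projections $\Pi_K$ are understood.

Let $N_n$ be the $\|\cdot\|$ norm of the part of $F$ with frequencies at least $n^2/2$. Take $j=8r+64$. The five terms are estimated as follows.

- The source $f$ contributes at most $Cn^{-2r-16}\|f\|_{r+8}$.
- Each derivative of $v$ costs at most $\sqrt n$. Since $\mathcal R(t,0)=0$, we get $\|\partial_t^j\mathcal R(t,v)\|\le Cn^{j/2}\|\zeta\|_0$. This term contributes at most $Cn^{-3j/2}\|\zeta\|_0$.
- The term $\bar Jv$ has no such frequencies.
- Similarly $\sup_t\|\partial_t^jJ\|\le Cn^{j/2}$, so $\sup_t\|J-\bar J\|\le Cn^{-j/4}=Cn^{-2r-16}$.
- Every term of $\partial_t^rR_2$ contains a factor $\partial_t^i\zeta'$ with $i\le r/2$. Its supremum is at most $Cn^{-(r-1)/4}\|\zeta\|_r$. Put the highest of the remaining factors in $L^2$, and bound the others by Sobolev's inequality. Since $r\ge65$, the contribution is at most $Cn^{-2r-16}\|\zeta\|_r$.

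Altogether,

$$
N_n\le C\epsilon^2n^{-2r-16}\big(\|f\|_{r+8}+\|\zeta\|_r\big). \tag{S9}
$$

The operator $\mathcal L+\mathcal V$ is the low-pass filtered Hessian at $z_b+\epsilon^2v$. It is therefore Hermitian and has the form (S2). The part $\mathcal V$ is $O(\epsilon)$, has no $qq$ entry, and shifts frequencies by at most $n^{3/4}$.

Equation (S5) gives $\sup_t\|A\mathbf w\|_{\mathcal X}\le C$. By (S4), the filtered vector $y(t)$ then satisfies both bounds (S3) at all times, once $\epsilon$ is small.

*Step 2: edges of the window.* The function $\zeta_n=P_n\zeta$ solves

$$
[\mathcal Q-\mathcal V]\zeta_n=F_n:=P_nF+[P_n,\mathcal V]\zeta .
$$

Let $\|\cdot\|_{[i]}$ be the norm restricted to frequencies within $i\,n^{3/4}$ of an endpoint of $I_n$. The commutator term is at most $C\|\zeta\|_{[1]}$.

For $i\le34$ these frequencies are at distance at least $n/2$ from the spectrum of $\sigma A$. The two rows of $[\mathcal Q-\mathcal V]\zeta=F$ give

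$$
\|\mathbf w\|_{[i]}\le Cn^{-1}\big(\|\zeta\|_{[i]}+\epsilon\|\zeta\|_{[i+1]}+N_n\big),\qquad 
\|q\|_{[i]}\le C\big(\|\mathbf w\|_{[i]}+\epsilon\|\mathbf w\|_{[i+1]}+N_n\big).
$$

Hence $\|\mathbf w\|_{[i]}\le C\epsilon n^{-1}\|\mathbf w\|_{[i+2]}+CN_n$. Iterate this sixteen times from $i=2$, and use $\|\zeta\|_{[34]}\le Cn^{-2r}\|\zeta\|_r$. The result is that $\|F_n\|$ also obeys the bound (S9).

*Step 3: the cavity sees the window.* In Steps 3 and 4, $(\mathbf w,q)$ denotes $\zeta_n$. Its equations are

$$
[\sigma(D+i\nu)-A]\mathbf w=\mathbf g:=Y\mathbf w-\lambda yq+F_n^u,\qquad 
G^{-1}q=(y,\mathbf w)-F_n^q/\lambda. \tag{S10}
$$

Write $\mathbf w=b(t)(e_n,0)+\mathbf w^\perp$, with $b=0$ if $n>K$. On $I_n$, every component of $\mathbf w^\perp$ is nonresonant:

$$
\|w_l^\perp\|\le\frac{C\|g_l\|}{|n^2-l^2|+n}. \tag{S11}
$$

Thus $\|\mathbf w^\perp\|\le Cn^{-1}(\|\mathbf w\|+\|q\|+\|F_n\|)$. Since $G$ is bounded, also $\|q\|\le C(n^{-3}\|b\|+\|\mathbf w^\perp\|+\|F_n\|)$. Together these give

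$$
\|\mathbf w^\perp\|+\|q\|\le Cn^{-1}\|b\|+C\|F_n\|. \tag{S12}
$$

The operator $Y$ is Hermitian and bounded on $\mathcal X$, so $A^{-1}YA$ is bounded on $\mathcal H$. Applying (S11) with the weight $A^{-1}$ gives $\|A^{-1}\mathbf w^\perp\|\le Cn^{-1}\|A^{-1}\mathbf g\|$, and hence

$$
\|A^{-1}\mathbf g\|\le C\big(n^{-2}\|b\|+\|q\|+\|F_n\|\big).
$$

By (S3), (S11) and the Cauchy-Schwarz inequality,

$$
\|(y,\mathbf w^\perp)\|\le C\Big(\sum_l\frac{l^{-2}}{(|n^2-l^2|+n)^2}\Big)^{1/2}\|A^{-1}\mathbf g\|\le Cn^{-2}\|A^{-1}\mathbf g\|.
$$

The contribution of $b$ to this bound is $O(n^{-4}\|b\|)$. The direct term $\bar y_nb$ in $(y,\mathbf w)$ has norm at least $n^{-3}\|b\|/C$, and so dominates it. Since $|G^{-1}|\le Cn^4$ on $I_n$, Eqs. (S10) and (S12) yield

$$
\|\zeta_n\|\le Cn^7\|q\|+Cn^3\|F_n\|. \tag{S13}
$$

*Step 4: balance of quanta.* Pair the equation for $\zeta_n$ with $\zeta_n$, integrate over time, and take the imaginary part. All Hermitian terms drop out, including the drive and the collisions:

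$$
\lambda\gamma\int\bar q\,Dq\,dt+\nu\int(\mathbf w,\sigma\mathbf w)\,dt=\mathrm{Im}\int(\zeta_n,F_n)\,dt .
$$

The first integral is at least $(n-\frac12)^2\|q\|^2$. By (S12), the second is at least $\|b\|^2-\|\mathbf w^\perp\|^2\ge-C\|F_n\|^2$. Therefore

$$
\gamma n^2\|q\|^2\le C\big(\|\zeta_n\|\,\|F_n\|+\|F_n\|^2\big).
$$

Combining this with (S13) gives

$$
\|\zeta_n\|\le Cn^{12}\gamma^{-1}\|F_n\|. \tag{S14}
$$

*Step 5: summation.* By (S10), passing to the $\mathcal Z$ norm costs a further factor $n^2$. Equations (S9) and (S14) then give

$$
\|P_n\zeta\|_r\le Cn^{-2}\big(\|f\|_{r+8}+\|\zeta\|_r\big).
$$

The same holds for negative frequencies, because $\zeta$ is real. Choose $n_0$ so that the windows $n\ge n_0$ contribute at most $\frac14(\|f\|_{r+8}+\|\zeta\|_r)$ in total. Apply (S7) with $\omega_*=(n_0-\frac12)^2$, and then take $\rho$ and $\epsilon_0$ small. This proves (S6). ∎

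Applying (S6) to $\tau\zeta$ and letting $\tau\to0$ gives the same inequality for the linearized equation.

### V. Proof of the theorem

Put $r=65$ and $r_1=8r+65$. For $K\ge K(\epsilon)$, the truncated system is an ordinary differential equation.

*Existence.* Take $z_b=\Pi_Kz_0$ and $\nu=0$. For large $K$, the truncated residual of $z_b$ is $-\epsilon^4f_0$ with $\|f_0\|_{r_1+8}\le C\epsilon$. Consider periodic solutions $\zeta_\tau$ of (S5) with source $\tau f_0$, for $0\le\tau\le1$, starting from $\zeta_0=0$.

The proposition at level $r_1$ shows that $\|\zeta_\tau\|_{r_1}\le\rho$ implies $\|\zeta_\tau\|_{r_1}\le C\epsilon$. Then $z_b+\epsilon^2\zeta_\tau$ is admissible at level $r$. By the linearized estimate, the linearization about it has no nonzero periodic solution.

The implicit function theorem therefore continues the branch, and the uniform bound lets it reach $\tau=1$. This gives a periodic solution $z_*^K=z_0+O(\epsilon^3)$ in $H^{r_1}$.

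*Linear stability.* Linearize about $z_*^K$ and include the damping $\nu$. A Floquet multiplier of modulus at least one gives a solution $e^{-i\varpi t}(\mathbf w,q)$, with $(\mathbf w,q)$ periodic and $\mathrm{Im}\,\varpi\ge0$. The bound on $G$ implies $\|q\|\le C\|\mathbf w\|$, and then $\nu\|\mathbf w\|\le C\|\mathbf w\|$. So there is no such multiplier at $\nu=\nu_0$, for a large constant $\nu_0$ independent of $\epsilon$ and $K$.

For $0\le\nu\le\nu_0$, no multiplier lies on the unit circle. Otherwise, cut off the real part of the corresponding solution smoothly on a time scale $R$. Its norm grows as $R^{1/2}$, while its source is $O(R^{-1/2})$. This contradicts the linearized estimate on $\mathbb R$.

By continuity in $\nu$, all multipliers at $\nu=0$ lie inside the unit circle. Hence $z_*^K$ is exponentially stable, at a rate that may depend on $K$.

*Uniform nonlinear stability.* Take $z_b=z_*^K$ and $\nu=0$. Let $f$ be real and supported in $[t_0,t_0+1]$, with $\|f\|_{r+8}\le1$ and $C\|f\|_{r+8}\le\rho/2$. Let $\zeta_\tau$ solve (S5) with source $\tau\Pi_Kf$ and vanish for $t\le t_0$. Consider the set of $\tau\in[0,1]$ for which $\zeta_\tau$ is global and $\|\zeta_\tau\|_r\le\rho$.

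This set contains $0$. It is closed by continuous dependence and Fatou's lemma. On it, (S6) improves the bound to $\rho/2$, and $\zeta_\tau$ tends to zero. Exponential stability then makes $\|\zeta_\tau\|_r$ continuous at nearby $\tau$, so the set is also open. It is therefore all of $[0,1]$, and $\|\zeta_1\|_r\le C\|f\|_{r+8}$ uniformly in $K$.

*Removing the cutoff.* The equations bound $A\mathbf u_*^K$ and $A\mathbf w$ in $\mathcal X$, with one time derivative less. Since $A$ has compact resolvent, subsequences converge locally in $C^2(\mathcal Z)$ as $K\to\infty$. The limit $z_*=z_0+O(\epsilon^3)$ solves (S1), which proves (i). The limit of $\zeta_1$ solves the untruncated Eq. (S5) about $z_*$ and obeys (S6).

For (ii), put $\zeta=(z-z_*)/\epsilon^2$. Let $\chi$ rise smoothly from 0 to 1 inside $(t_0,t_0+1)$. Then $\chi\zeta$ solves the untruncated Eq. (S5) with

$$
f=\epsilon^{-2}[\mathcal M(D),\chi]\zeta+\chi\mathcal R(t,\zeta)-\mathcal R(t,\chi\zeta),\qquad \|f\|_{r+8}\le Cd_0\epsilon^{-4}.
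$$

For small $\rho_0$, uniqueness identifies $\chi\zeta$ with the global solution just constructed. This gives the inequality in (ii). A function in $H^r(t_0+1,\infty)$ tends to zero, which gives the convergence.

For (iii), keep $\phi$, $A$ and $z_0$ unchanged and include the perturbations in $\mathcal U$. They change the residual of $z_0$ by $O(\epsilon^6)$, the map $\mathcal R$ by $O(\epsilon^4)$, and $y_l$ by $O(\epsilon^6l^{-3})$. The form (S2) is preserved, so every estimate above still holds. ∎

### VI. The assumptions are generic

Take $V=s(x-x_0)^2$ with $x_0\ne\pi/2$. Each of (A1)–(A3) requires countably many analytic or meromorphic functions to be nonzero. It suffices to show, one parameter at a time, that none of them vanishes identically.

*Trap strength.* At $g=\lambda=0$, the positive frequencies are $E_l-E_1$ for $l\ge2$. First-order perturbation theory gives

$$
E_l=l^2+s\big(\text{const}-\tfrac1{2l^2}\big)+O(s^2).
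$$

Let $l_0$ label the driven mode. Suppose that a relation in (A2) with $j\ge1$ held for all $s$.

- A difference relation would require $l'^{-2}-l^{-2}=j(1-l_0^{-2})$. This is impossible, since the left side is below $1/4$ and the right side is at least $3/4$.
- A sum relation would require $2-l^{-2}-l'^{-2}=j(1-l_0^{-2})$, which forces $j=2$. Then $l^2+l'^2=2l_0^2$ and $l^{-2}+l'^{-2}=2l_0^{-2}$. Equality of the arithmetic and harmonic means gives $l=l'=l_0$, which is the allowed case.

The case $j=0$ holds because the Dirichlet spectrum is simple.

Next put $\varrho_l=e_l'(\pi)/e_l'(0)$. The identity $e_l'(0)^2-e_l'(\pi)^2=\int V'e_l^2$ gives

$$
\varrho_l^2=1-\pi s(\pi/2-x_0)/l^2+O(s^2).
$$

Finally, averaging the interaction energy over the relative phase of two modes gives

$$
\partial_g\beta\big|_{g=\lambda=0}=\int\big(e_1^4+e_{l_0}^4-4e_1^2e_{l_0}^2\big),
$$

which equals $-1/\pi$ at $s=0$. Outside a countable set of $s$, therefore, (A2) holds, $\varrho_1^2\ne1$, $\varrho_l^2\neq\varrho_1^2$ for $l\ge2$, and $\partial_g\beta\ne0$.

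*Wave number.* Up to normalization, the mode function with $\int X\phi^2=0$ is

$$
X(x)=\int\phi(x')^2\sin k(x-x')\,dx' .
$$

Its amplitude is nonzero for small $k$. Still at $g=\lambda=0$, the coupling of mode $l$ is proportional to $\mathrm{Im}(\Phi_l\bar\Phi_1)$, where $\Phi_l=\int e_1e_le^{ikx}$. Integration by parts gives, for large $k$,

$$
\mathrm{Im}(\Phi_l\bar\Phi_1)=4k^{-6}e_1'(0)^3e_l'(0)\,\varrho_1(\varrho_1-\varrho_l)\sin k\pi+O(k^{-7}).
$$

This does not vanish identically. As $k\to0$ one has $X'/k\to1$, so the wall condition reduces to $\varrho_1^2\ne1$. Thus (A1) holds outside a countable set of $k$.

*Interaction and pump.* Increase $g$ at $\lambda=0$, and then increase $\lambda$ up to $\lambda_c$. The ground state is unique and nondegenerate, hence analytic in $g$. The spaces $\phi^\perp$ can be identified by an analytic family of unitaries.

The numbers $1/\omega_n$ are the eigenvalues of the compact, injective, self-adjoint analytic family $L^{-1/2}\sigma L^{-1/2}$. By Rellich's theorem, the eigenvalues and eigenvectors of such a family can be labeled analytically along a real interval [18]. The coefficient (3) is then meromorphic.

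All the required quantities are nonzero at $g=\lambda=0$, except $\beta$, which has a nonzero $g$-derivative there. They are therefore all nonzero outside a countable set of $g$ and, for each remaining $g$, outside a countable set of $\lambda$. ∎

## References

[1] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[2] R. Chitra and O. Zilberberg, Phys. Rev. A **92**, 023815 (2015).

[3] P. Molignini, L. Papariello, A. U. J. Lode, and R. Chitra, Phys. Rev. A **98**, 053620 (2018), arXiv:1710.02474.

[4] Z. Gong, R. Hamazaki, and M. Ueda, Phys. Rev. Lett. **120**, 040404 (2018).

[5] H. Keßler, P. Kongkhambut, C. Georges, L. Mathey, J. G. Cosme, and A. Hemmerich, Phys. Rev. Lett. **127**, 043602 (2021).

[6] S. B. Jäger, J. M. Giesen, I. Schneider, and S. Eggert, arXiv:2310.00046.

[7] R. D. Jara Jr., D. F. Salinel, and J. G. Cosme, arXiv:2402.03729.

[8] J. G. Cosme and L. Mathey, arXiv:2605.23881.

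[9] H. Nguyen and D. R. Reichman, arXiv:2610.27589.

[10] R. J. L. Tuquero, J. Skulte, L. Mathey, and J. G. Cosme, arXiv:2202.11952.

[11] C. Laurent and I. Rivas, arXiv:2605.18321.

[12] G. P. Galdi, B. Muha, and J. T. Webster, arXiv:2605.12892.

[13] K. Beauchard and C. Laurent, J. Math. Pures Appl. **94**, 520 (2010).

[14] J. M. Manley and H. E. Rowe, Proc. IRE **44**, 904 (1956).

[15] J.-M. Bony, Ann. Sci. Éc. Norm. Supér. **14**, 209 (1981).

[16] J.-M. Delort, Anal. PDE **4**, 639 (2011).

[17] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987), Chap. 2.

[18] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chap. VII, Sec. 3.5.
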